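# The edge of the Gaussian β-ensemble at high temperature: sharp Poisson approximation and soliton eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumaz and Labbé proved Poisson statistics and localization at the edge of the Gaussian β-ensemble in the iterated limit $N\to\infty$, then $\beta\to0$. We prove a non-asymptotic theorem. For every $N$, the $k$ largest eigenvalues are within $C(k\beta)^{1/7}$, in total variation, of the $k$ largest of $N$ independent samples from an explicit law. The distance tends to $1$ when $k\beta\to\infty$, so the threshold $k\asymp1/\beta$ is sharp. The same bounds hold for the stochastic Airy operator. We deduce the Poisson and Gumbel limits conjectured by Allez and Dumaz in the whole range $1/N\ll\beta\ll1$. In that range we also determine the location and shape of the top eigenvectors of the tridiagonal model. The shape has a transition at $N\beta\asymp\log N$.

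## 1. Introduction

The Gaussian β-ensemble is the law of $\mu_1>\dots>\mu_N$ with density proportional to
$$\prod_{j<l}|\mu_j-\mu_l|^\beta\,e^{-\frac\beta4\sum_j\mu_j^2}.$$
For fixed $\beta$ and $k$, Ramírez, Rider and Virág [RRV] proved that $(N^{1/6}(2\sqrt N-\mu_j))_{j\le k}$ converges in law to $(\Lambda_j)_{j\le k}$. Here $\Lambda_1<\Lambda_2<\cdots$ are the eigenvalues of the stochastic Airy operator $-\partial_x^2+x+\frac2{\sqrt\beta}B'(x)$ on $(0,\infty)$, with Dirichlet boundary condition.

### 1.1 Previous results

*The iterated limit.* Allez and Dumaz [AD] proved that $-\Lambda_1$ has Gumbel fluctuations as $\beta\to0$. Dumaz and Labbé [DL] proved that, for fixed $k$, the rescaled $\Lambda_1,\dots,\Lambda_k$ converge weakly to the first points of a Poisson process. They also proved that the eigenfunctions localize at independent exponential positions, with profile $1/\cosh$. Their theorems give no rate.

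*Bounded $N\beta$.* Poisson statistics at the edge were proved by Pakzad [P1] for $N\beta\ll1/\log N$, and by Lambert [L] when $N\beta$ has a finite limit.

*The range $1/N\ll\beta\ll1$.* Poisson statistics in the joint limit were conjectured in [AD]. The question is raised again in [L] and, for slowly decreasing $\beta$, in [DL]. Pakzad [P2] proved a large deviation principle for $\mu_1$ when $N\beta\gg\log N$. Dworaczek Guera, Lambert and Peilen [DLP] recently proved local laws and mesoscopic central limit theorems in the bulk, for general potentials and $N\beta\gg N^\epsilon$. To my knowledge, the edge fluctuations in this range have remained open.

### 1.2 New results

Throughout, $0<\beta\le1$ and
$$\theta=\frac{\beta}{2-\beta}\in[\beta/2,\beta],\qquad \gamma=N\theta,\qquad \lambda_j=\sqrt\theta\,\mu_j .$$
The $\lambda_j$ then have density proportional to
$$\exp\Big\{\frac1{1+\theta}\Big(2\theta\sum_{j<l}\log|\lambda_j-\lambda_l|-\frac12\sum_j\lambda_j^2\Big)\Big\}.\tag{1.1}$$
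The *Askey–Wimp–Kerov law* with parameter $\gamma$ has density $\big(\sqrt{2\pi}\,\Gamma(\gamma+1)\,|\mathsf D_{-\gamma}(ix)|^2\big)^{-1}$, where $\mathsf D$ is the parabolic cylinder function.

**Theorem 1.** *Let $\zeta_1>\dots>\zeta_N$ be the order statistics of $N$ independent samples from this law. There is a universal constant $C$ such that, for all $0<\beta\le1$ and $1\le k\le N$,*
$$1-C(k\beta)^{-1/7}\le d_{TV}\big((\lambda_j)_{j\le k},(\zeta_j)_{j\le k}\big)\le C(k\beta)^{1/7}.$$

**Theorem 2.** *Let $\Pi_1>\Pi_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity*
$$\frac{du}{\theta\pi^2\,(\mathrm{Ai}(u)^2+\mathrm{Bi}(u)^2)}.$$
*For all $0<\beta\le1$ and $k\ge1$,*
$$1-C(k\beta)^{-1/7}\le d_{TV}\big((-\theta^{2/3}\Lambda_j)_{j\le k},(\Pi_j)_{j\le k}\big)\le C(k\beta)^{1/7}.$$

Theorem 2 strengthens the eigenvalue theorem of [DL] in three ways: it holds in total variation, it has a polynomial rate, and it covers $o(1/\beta)$ eigenvalues, which is the optimal order. I do not claim that the exponent $1/7$ is optimal.

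For the eigenvectors, let $J$ be the symmetric tridiagonal $N\times N$ matrix with independent entries
$$J_{nn}\sim\mathcal N(0,1+\theta),\qquad J_{n,n+1}=b_n>0,\qquad b_n^2\sim(1+\theta)\,\mathrm{Gamma}\big((N-n)\beta/2\big).$$
Dumitriu and Edelman [DE] proved that its eigenvalues have the law (1.1). They also proved that, if $\psi_j$ is a unit eigenvector for $\lambda_j$, then $(\psi_j(1)^2)_{j\le N}$ is Dirichlet$(\beta/2,\dots,\beta/2)$ and independent of the eigenvalues. We extend $\psi_j$ by zero to $\mathbb Z$.

**Theorem 3.** *Let $\beta\to0$ and $N\beta\to\infty$, at arbitrary rates. Define $\kappa>0$ by*
$$\frac{N\beta}{2}(\sinh2\kappa-2\kappa)+\kappa=\log\frac1{\pi\beta},\tag{1.2}$$
*and set $\xi_j=\beta\sqrt N\sinh\kappa\,(\mu_j-2\sqrt N\cosh\kappa)$. There are real random variables $c_j$ with the following properties.*

*(a) The sequence $(\xi_j,\beta\kappa c_j)_{j\ge1}$ converges in finite-dimensional distributions to the atoms of a Poisson process on $\mathbb R\times\mathbb R_+$ with intensity $e^{-s}e^{-\tau}ds\,d\tau$, listed by decreasing $s$. In particular $\mathbb P(\xi_1\le s)\to\exp(-e^{-s})$.*

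*(b) For each fixed $j$, in probability,*
$$\sum_{n\in\mathbb Z}\Big|\psi_j(n)^2-\frac{\tanh(\kappa(n-c_j))-\tanh(\kappa(n-1-c_j))}2\Big|\to0 .$$

*(c) If $\kappa\to\infty$, then $\max_n\psi_j(n)^2\to1$ in probability.*

Equation (1.2) gives three regimes.

- If $N\beta\gg\log N$, then $\kappa\to0$, and $|\psi_j(n)|$ is close in $\ell^2$ to $\sqrt{\kappa/2}\,/\cosh(\kappa(n-c_j))$. This is the finite-$N$ counterpart of the picture in [DL]. Here the centre is a median of $\psi_j^2$, whereas [DL] use a maximizer and locally uniform convergence.
- If $N\beta/\log N\to a\in(0,\infty)$, then $\kappa$ tends to the root of $\sinh2\kappa-2\kappa=2/a$. The profile is a lattice soliton of finite width.
- If $1\ll N\beta\ll\log N$, then $\kappa\to\infty$, and the eigenvector concentrates on one site.

### 1.3 Method

We first prove a local law for all $N$ and $\beta\le1$, valid on the whole upper half-plane. It uses loop equations, in the spirit of [BMP, DLP]. Centring at the thermal equilibrium measure is suggested in [DLP], where differential inequalities are also used. Our choice of $\theta$ makes the loop equation match the equation of that measure exactly.

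We then condition on the particles below a suitable level, as in [BEY]. The remaining particles form a weakly interacting gas.

For the eigenvectors, we use the classical formula for adding a point mass to a spectral measure (compare [GT]). It shows that the centre of $\psi_j$ is asymptotically determined by the Dirichlet weight $\psi_j(1)^2$. A related link between first entries and localization centres is used for the Toda lattice in [A].

In Sections 2–4, $c$ and $C$ denote positive universal constants.

## 2. The Askey–Wimp–Kerov law

Let $\nu=\nu_\gamma$ be $\gamma$ times the Askey–Wimp–Kerov law. Let $\rho$ be its density and $g(z)=\int\nu(dx)/(z-x)$. It is classical (see [AW, BBLS]) that $g=-u'/u$ on the upper half-plane, where $u(z)=e^{-z^2/4}\mathsf D_{-\gamma}(-iz)$. Since $u''+zu'+\gamma u=0$,
$$g'=g^2-zg+\gamma.\tag{2.1}$$
Moreover $\int\log|z-y|\,\nu(dy)=-\log|u(z)|+\text{const}$, and $\rho(x)$ is proportional to $e^{-x^2/2}|u(x)|^{-2}$. Hence
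$$\log\rho(x)=-\frac{x^2}2+2\int\log|x-y|\,\nu(dy)+\text{const}.\tag{2.2}$$

Put $x_0=2\sqrt\gamma$ and $\ell=(1+\gamma)^{-1/6}$. These are the position and width of the edge.

**Lemma 2.1.** *With $\varphi_x(t)=\frac{x^2}2\tanh\frac t2-\gamma t$, we have*
$$\frac1{\rho(x)}=\sqrt{2\pi}\int_0^\infty\frac{e^{\varphi_x(t)}}{\sqrt{1-e^{-2t}}}\,dt.\tag{2.3}$$
*The density $\rho$ is even and log-concave, and*
$$\frac1\pi\Big(\gamma-\frac12-\frac{x^2}4\Big)_+^{1/2}\le\rho(x)\le\frac C\ell\Big(1+\frac{|x-x_0|}\ell\Big)^{1/2},\tag{2.4}$$
$$\rho(x)\le C\ell^{-1}e^{-c(x-x_0)/\ell}\qquad(x\ge x_0).\tag{2.5}$$

*Proof.* The operator $-\partial^2+x^2/4-1/2+\gamma$ annihilates $\mathsf D_{-\gamma}(\pm x)$. These two solutions have Wronskian $\sqrt{2\pi}/\Gamma(\gamma)$. Compute the diagonal of the Green function from them, and also by integrating Mehler's kernel in time. This gives
$$\Gamma(\gamma)\,\mathsf D_{-\gamma}(x)\mathsf D_{-\gamma}(-x)=\int_0^\infty(1-e^{-2t})^{-1/2}e^{-\gamma t-\frac{x^2}2\tanh\frac t2}\,dt .$$
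Both sides are entire in $x$, and replacing $x$ by $ix$ gives (2.3). Thus $1/\rho$ is a mixture of even log-convex functions, so it is even and log-convex.

The lower bound in (2.4) follows from $\tanh(t/2)\le t/2$ and $1-e^{-2t}\ge2te^{-t}$.

For the upper bounds, use $1-e^{-2t}\le2t$ and $\tanh(t/2)\ge t/2-t^3/24$. If $|x|\le x_0$, then $\gamma-x^2/4\le\ell^{-3}|x-x_0|$. So $\varphi_x(t)\ge-2$ for $t\le\ell^2/(1+|x-x_0|/\ell)$. This proves (2.4) for $|x|\le x_0$, and monotonicity gives it for $|x|>x_0$.

If $x\ge x_0+\ell$, then $x+x_0\ge c\ell^{-3}$. So $\varphi_x(t)\ge-1+c(x-x_0)/\ell$ for $t\in[\ell^2/2,\ell^2]$. This and (2.4) give (2.5). ∎

By (2.4), there is a universal $\gamma_*$ such that
$$\nu([x_0-\eta,x_0])\ge c(\eta/\ell)^{3/2}\qquad(\gamma\ge\gamma_*,\ \ell\le\eta\le x_0).\tag{2.6}$$
Let $I_0=-\operatorname{Im}g$, which is $\pi$ times the Poisson integral of $\rho$. Then
$$I_0(y+i\eta)\le C\ell^{-1}(1+|y-x_0|/\ell)\qquad(\eta\le\ell),\tag{2.7}$$
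$$\eta+2I_0(x_0+i\eta)\ge c\,\ell^{-3/2}\eta^{1/2}\qquad(\eta\ge\ell).\tag{2.8}$$
Bound (2.7) follows from (2.4). Bound (2.8) follows from (2.6) when (2.6) applies. Otherwise $\eta\ge c\ell^{-3}$, and the term $\eta$ suffices.

## 3. A local law and rigidity

Let $\hat\nu=\theta\sum_j\delta_{\lambda_j}$. It has the same mass $\gamma$ as $\nu$. For $z$ with $\eta=\operatorname{Im}z>0$, set
$$G(z)=\int\frac{\hat\nu(dx)}{z-x},\qquad I=-\operatorname{Im}G,\qquad D=G-g.$$
Let $\Phi$ be a smooth symmetric function of the particles, bounded with bounded gradient. Integrate the vector field $(\Phi/(z-\lambda_j))_j$ by parts against (1.1). There is no boundary term, since the density vanishes at collisions. We get
$$\mathbb E\big[\Phi\,(G'-G^2+zG-\gamma)\big]=\theta(1+\theta)\,\mathbb E\sum_j\frac{\partial_j\Phi}{z-\lambda_j}.$$
By (2.1), this reads
$$\mathbb E\big[\Phi\,\big(D'+(z-G-g)D\big)\big]=\theta(1+\theta)\,\mathbb E\sum_j\frac{\partial_j\Phi}{z-\lambda_j}.\tag{3.1}$$

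**Proposition 3.1.** *Fix $y\in\mathbb R$ and let $V(\eta)=\mathbb E|D(y+i\eta)|^2$. Then*
$$V(\eta)\le3\theta/\eta^2\qquad\text{for all }\eta>0.\tag{3.2}$$
*If $I_0(y+i\eta)\le K$ for all $\eta\le1/K$, then*
$$V(\eta)\le7\theta K/\eta+3\theta^{3/2}/\eta^2\qquad(\eta\le1/K).\tag{3.3}$$

*Proof.* Take $\Phi=\overline{D(z)}$ in (3.1), so that $\partial_j\Phi=\theta(\bar z-\lambda_j)^{-2}$. Since $V'=-2\operatorname{Im}\mathbb E[\bar DD']$, taking imaginary parts gives
$$\frac{V'}2=\mathbb E\big[|D|^2(\eta+I+I_0)\big]-\theta(1+\theta)\,\eta\,\mathbb E\int\frac{\hat\nu(dx)}{|z-x|^4}\ \ge\ I_0V+\mathbb E\Big[I\Big(|D|^2-\frac{2\theta}{\eta^2}\Big)\Big].$$
The last integrand is negative only when $|D|<\sqrt{2\theta}/\eta$. In that case $I\le I_0+\sqrt{2\theta}/\eta$. Therefore
$$\frac{V'}2\ge I_0\Big(V-\frac{2\theta}{\eta^2}\Big)-\frac{(2\theta)^{3/2}}{\eta^3}.\tag{3.4}$$
Since $(2\theta)^{3/2}<3\theta$, the function $V-3\theta/\eta^2$ is increasing wherever it is positive. It tends to $0$ at infinity, so it is never positive. This is (3.2).

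For $\eta\le1/K$, (3.4) gives $V'\ge-4\theta K\eta^{-2}-6\theta^{3/2}\eta^{-3}$. Integrate this from $\eta$ to $1/K$, and use (3.2) at $1/K$, to get (3.3). ∎

The next estimate loses no factor $\log N$. This is what allows $\beta$ to decrease arbitrarily slowly.

**Proposition 3.2.** *Let $\Delta(y)=(\hat\nu-\nu)((y,\infty))$. For every $y\in\mathbb R$,*
$$\mathbb E|\Delta(y)|\le C\sqrt\theta\,\log\big(2+|y-x_0|/\ell\big).$$

*Proof.* Let $\Theta(z)=\int\arg(z-x)\,(\hat\nu-\nu)(dx)$. This function is bounded by $\pi\gamma$ and tends to $0$ as $\eta\to\infty$. It satisfies $|\nabla\Theta|=|D|$ and $\partial_\eta\Theta=\operatorname{Re}D$.

*Step 1: the point $z_1=x_0+i\ell$.* Put $F=\Theta(z_1)$, $\Phi=\tanh(F/\sqrt\theta)$ and $m(\eta)=\mathbb E[\Phi D(x_0+i\eta)]$. We have $\sum_j|\partial_j\Phi|\le I(z_1)/\sqrt\theta$. By (2.7) and (3.2), $\mathbb EI(z_1)\le C/\ell$. Write $z-G-g=z-2g-D$ in (3.1). For $\eta\ge\ell$ we obtain
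$$\frac{dm}{d\eta}=-i(z-2g)\,m+r(\eta),\qquad|r(\eta)|\le\frac{3\theta}{\eta^2}+\frac{C\sqrt\theta}{\ell\eta}\le\frac{C\sqrt\theta}{\ell\eta}.$$
The coefficient $-i(z-2g)$ has real part $a(\eta)=\eta+2I_0(x_0+i\eta)$, and $m(\infty)=0$. By (2.8),
$$|m(\eta)|\le\int_\eta^\infty|r(s)|\,e^{-\int_\eta^sa}\,ds\le C\sqrt\theta\,\ell^{1/2}\eta^{-3/2}.$$
Hence $\mathbb E[F\Phi]=-\int_\ell^\infty\operatorname{Re}m\,d\eta\le C\sqrt\theta$. Since $|F|\le F\Phi+\sqrt\theta$, we get $\mathbb E|\Theta(z_1)|\le C\sqrt\theta$.

*Step 2: moving to $y$.* Let $R=2+|y-x_0|/\ell$ and $K=C_1R/\ell$. By (2.7), we can choose $C_1\ge1$ so that (3.3) applies. Join $z_1$ to $y+i/K$ by two vertical segments and a horizontal segment at height $R\ell$. Along this path $\int|dz|/\operatorname{Im}z\le C\log R$. So (3.2) gives $\mathbb E|\Theta(y+i/K)|\le C\sqrt\theta\log R$.

Let $\eta_0=\sqrt\theta/K$. By (3.3),
$$\mathbb E|\Theta(y+i/K)-\Theta(y+i\eta_0)|\le\int_{\eta_0}^{1/K}\sqrt{V}\,d\eta\le C\sqrt\theta+C\theta^{3/4}\log(1/\theta)\le C\sqrt\theta .$$

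*Step 3: reaching the real axis (Pleijel's argument).* For real $v\neq0$,
$$\Big|\arg(v+i)-\pi1_{v<0}-\frac v{1+v^2}\Big|\le\frac C{1+v^2}.$$
Take $v=(y-x)/\eta_0$ and integrate against $\hat\nu-\nu$. At $z=y+i\eta_0$ this gives, almost surely,
$$|\Theta(z)-\pi\Delta(y)|\le\eta_0|D|+C\eta_0(I+I_0)\le C\eta_0(|D|+K).$$
By (3.2), the right side has expectation at most $C\sqrt\theta$. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 A weakly interacting gas

Let $q$ be a log-concave probability density, and let $X$ have law $q$. Write $\|f\|_4$ for the $L^4(q)$ norm, and
$$\|f\|_*=\inf\{a>0:\mathbb Ee^{|f(X)|/a}\le2\}.$$
Centring $f$ increases these norms by at most a constant factor. From $e^f\le1+f+\frac12f^2e^{|f|}$ and Cauchy–Schwarz,
$$\mathbb Ee^{f(X)}\le\exp(\|f\|_4^2)\qquad\text{if }\mathbb Ef(X)=0\text{ and }\|f\|_*\le1/2.\tag{4.1}$$
Define
$$L(y)=\mathbb E\log|X-y|,\qquad\bar L=\mathbb EL(X),\qquad h(x,y)=\log|x-y|-L(x)-L(y)+\bar L .$$
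Then $\mathbb Eh(X,y)=0$ for every $y$, and
$$\sup_y\|h(\cdot,y)\|_*+\|L-\bar L\|_*+\|\log q-\mathbb E\log q(X)\|_*\le C.\tag{4.2}$$

To prove (4.2), we may assume by affine invariance that $X$ has mean $0$ and variance $1$. Such a log-concave density satisfies the standard bound $q(x)\le Ce^{-c|x|}$. It follows that $|X-y|/(1+|y|)$ and $q(X)$ have moments of orders $\pm1/2$ bounded by $C$. This bounds the third term, and it bounds $\|\log|\cdot-y|-L(y)\|_*$ uniformly in $y$. Averaging over $y$ bounds the second term, and the first follows.

**Lemma 4.1.** *Suppose that $\beta n\le c$ and $\|W\|_*\le c$, with $c$ small enough. Let $Q$ be the probability measure whose density with respect to $q^{\otimes n}$ is proportional to $e^{H}$, where*
$$H=\sum_jW(x_j)+\beta U,\qquad U=\sum_{j<l}h(x_j,x_l).$$
*Then $d_{TV}(Q,q^{\otimes n})\le C(\sqrt n\,\|W\|_4+\beta n)$.*

*Proof.* Expectations are under $q^{\otimes n}$, and we may assume that $W$ is centred. By (4.1), $\mathbb Ee^{4\sum W(x_j)}\le\exp(16n\|W\|_4^2)$.

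For $U$ we use the standard decoupling by a random partition. The sum $U$ is the average of $2\sum_{j\in A,\,l\notin A}h(x_j,x_l)$ over all $A\subset\{1,\dots,n\}$. Fix $A$ and put $f=8\beta\sum_{l\notin A}h(\cdot,x_l)$. By (4.2), $\|f\|_*\le C\beta n\le1/2$. Conditioning on $(x_l)_{l\notin A}$ and using (4.1),
$$\mathbb E\exp\Big(\sum_{j\in A}f(x_j)\Big)\le\mathbb E\exp(n\|f\|_4^2).$$
For fixed $x$, $f(x)$ is a sum of independent centred variables, so $\mathbb E\|f\|_4^4\le C\beta^4n^2$. Changing one $x_l$ changes $\|f\|_4$ by at most $C\beta$. McDiarmid's inequality then gives
$$\mathbb P\big(\|f\|_4>C\beta\sqrt n\,(1+s)\big)\le e^{-s^2}\qquad(s\ge0).$$
Thus $\mathbb E\exp(n\|f\|_4^2)\le\exp(C\beta^2n^2)$ when $\beta n\le c$. By Jensen's inequality, $\mathbb Ee^{4\beta U}\le\exp(C\beta^2n^2)$.

Finally, $\mathbb Ee^H\ge1$ because $\mathbb EH=0$. By Cauchy–Schwarz, the $\chi^2$-divergence of $Q$ from $q^{\otimes n}$ is at most
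$$\mathbb Ee^{2H}-1\le\exp\big(Cn\|W\|_4^2+C\beta^2n^2\big)-1.$$
Now use $d_{TV}\le\min(1,\sqrt{\chi^2})$. ∎

Let $P_n$ be the law of the $k$ largest of $n$ independent samples from $q$. For $M\ge4k$ and $n\ge M/2$,
$$d_{TV}(P_n,P_M)\le C\sqrt k\,|n-M|/M.\tag{4.3}$$
Indeed, a monotone change of variable turns these points into the $k$ smallest of $n$ standard exponentials. Their spacings are independent exponentials with rates $n,n-1,\dots,n-k+1$. The relative entropy between exponential laws with rates $a$ and $b$ is at most $(a-b)^2/(ab)$. Pinsker's inequality gives (4.3).

### 4.2 The upper bound in Theorem 1

Put $\varepsilon=(k\theta)^{1/3}$. We may assume that $\varepsilon$ is smaller than a suitable universal constant. Suppose first that $\gamma\ge2\varepsilon$.

*The level.* Choose $t\ge0$ with $\nu((t,\infty))=\varepsilon$, and set
$$q=\varepsilon^{-1}\rho\,1_{(t,\infty)},\qquad\sigma=\varepsilon/\rho(t),\qquad M=\lceil\varepsilon/\theta\rceil\ge k/\varepsilon^2.$$
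We claim that
$$|t-x_0|+\sigma\le C\ell\log(1/\varepsilon).\tag{4.4}$$
We have $t\ge x_0-C\ell$. This follows from (2.6) if $\gamma\ge\gamma_*$, and from $t\ge0$ otherwise. By (2.5), $\nu((t',\infty))\le\varepsilon/2$ for $t'=x_0+C\ell\log(1/\varepsilon)$. So $t\le t'$ and $\varepsilon/2\le\rho(t)(t'-t)$. This proves (4.4).

The tail function of $\nu$ is log-concave, so
$$\nu((t+\sigma s,\infty))\le\varepsilon e^{-s}\qquad(s\in\mathbb R).\tag{4.5}$$
Under $q$, the variable $s=(x-t)/\sigma$ has density at most $1$ and an exponential tail. Hence $\|s\|_*+\|\log s\|_*\le C$.

*The conditional law.* Condition on the particles in $(-\infty,t]$. This determines the number $n$ of remaining particles and the values $\Delta(y)$ for $y\le t$. Note that $\theta n=\varepsilon+\Delta(t)$. By (1.1) and (2.2), the remaining particles, in random order, have the law $Q$ of Lemma 4.1 with
$$(1+\theta)W(x)=-\theta\big(\log q(x)-\mathbb E\log q(X)\big)+2(\Delta(t)-\theta)\big(L(x)-\bar L\big)+2B(x),\tag{4.6}$$
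where
$$B(x)=\int_{(-\infty,t]}\log\frac{x-y}{t+\sigma-y}\,(\hat\nu-\nu)(dy).$$
Integration by parts gives
$$B(t+\sigma s)=-\Delta(t)\log s+\int_0^\infty p_r(s)\,\Delta(t-\sigma r)\,dr,\qquad p_r(s)=\frac1{1+r}-\frac1{s+r}.$$
Define
$$\Xi=\theta+|\Delta(t)|+|\Delta(t-\sigma)|+\int_0^\infty\min(r^{-3/4},r^{-2})\,|\Delta(t-\sigma r)|\,dr .$$
Proposition 3.2 and (4.4) give
$$\mathbb E\,\Xi\le C\sqrt\theta\log(1/\varepsilon).\tag{4.7}$$

For $r\ge1$ we have $|p_r(s)|\le(1+s)/r^2$. For $r\le1$ we have $\|p_r\|_4\le2r^{-3/4}$. With (4.2), these bounds give $\|W\|_4\le C\Xi$.

For $r\le1$, monotonicity and (4.5) give $|\Delta(t-\sigma r)|\le e\varepsilon+|\Delta(t-\sigma)|$. Also $\int_0^\infty|p_r(s)|\,dr=|\log s|$. Therefore $\|W\|_*\le C(\Xi+\varepsilon)$.

*Conclusion.* We have $|n-M|\le\Xi/\theta$. If $\Xi\le\varepsilon/4$, then $3M/4\le n\le5M/4$, so Lemma 4.1 and (4.3) apply. The conditional law of $(\lambda_j)_{j\le k}$ is then within
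$$C\big(\sqrt{\varepsilon/\theta}\;\Xi+\varepsilon+\sqrt k\,\Xi/\varepsilon\big)$$
of $P_M$. If $\Xi>\varepsilon/4$, the same bound holds trivially. Take expectations, and use (4.7) and $k\theta=\varepsilon^3$:
$$d_{TV}\big((\lambda_j)_{j\le k},P_M\big)\le C\sqrt\varepsilon\log(1/\varepsilon).$$

For the independent sample, the number $n$ of points above $t$ is binomial with mean $\varepsilon/\theta$. So $\mathbb E|n-M|\le2\sqrt M$. Given $n$, these points are independent with law $q$. The right side of (4.3) exceeds $1$ when $n<M/2$, if we take $C\ge2$. Hence
$$d_{TV}\big((\zeta_j)_{j\le k},P_M\big)\le C\sqrt{k/M}\le C\varepsilon.$$
Since $\sqrt\varepsilon\log(1/\varepsilon)\le C(k\beta)^{1/7}$, the upper bound follows.

If $\gamma<2\varepsilon$, no conditioning is needed. Take $q=\rho/\gamma$ and $n=N$. Then (4.6) holds with $\Delta(t)$ and $B$ replaced by $0$. Lemma 4.1 bounds the distance between the full samples by $C(\sqrt N\theta+\beta N)\le C\varepsilon$. ∎

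### 4.3 The lower bound in Theorem 1

We may assume that $k\theta$ is large. Choose $y\ge0$ with $\nu((y,\infty))=k\theta/2$. By (2.5) and (2.6), $0\le x_0-y\le C\ell(k\theta)^{2/3}$.

Let $\delta=(k\theta)^{-1/4}$ and $j_\pm=\lfloor k/2\pm\delta\sqrt k\rfloor$. Consider the closed set
$$\mathcal A=\{x\in\mathbb R^k:\ x_{j_-}\ge y\ge x_{j_+}\}.$$
The number of $\lambda_j$ above $y$ is $k/2+\Delta(y)/\theta$. By Proposition 3.2 and Markov's inequality,
$$\mathbb P\big((\lambda_j)_{j\le k}\notin\mathcal A\big)\le C\delta\log(k\theta).$$
The number of $\zeta_j$ above $y$ is binomial with variance at least $k/4$. Each of its values therefore has probability at most $C/\sqrt k$, and $\mathbb P((\zeta_j)_{j\le k}\in\mathcal A)\le C\delta$. So the distance is at least $1-C\delta\log(k\theta)\ge1-C(k\beta)^{-1/7}$. ∎

### 4.4 Proof of Theorem 2

Fix $\beta$ and $k$, and let $N\to\infty$. By [RRV], the variables $\gamma^{1/6}(\lambda_j-x_0)$, $j\le k$, converge jointly in law to $-\theta^{2/3}\Lambda_j$.

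Put $x=x_0+\gamma^{-1/6}u$ and $t=\gamma^{-1/3}s$ in (2.3). The exponent is concave in $s$ and tends to $us-s^3/12$. It is therefore bounded by $C_u-s$ for large $N$. Dominated convergence and the classical integral formula for $\mathrm{Ai}^2+\mathrm{Bi}^2$ give
$$\frac{\gamma^{1/6}}{\rho(x)}\to\sqrt\pi\int_0^\infty s^{-1/2}e^{us-s^3/12}\,ds=\pi^2\big(\mathrm{Ai}(u)^2+\mathrm{Bi}(u)^2\big).$$
By (2.5), the tail integrals of the rescaled density also converge. Hence the variables $\gamma^{1/6}(\zeta_j-x_0)$, $j\le k$, converge jointly in law to $\Pi_j$.

The upper bound follows because total variation distance is lower semicontinuous under weak convergence. For the lower bound, note that the rescaled level $y$ of §4.3 converges. The two estimates on $\mathcal A$ pass to the limit, because $\mathcal A$ is closed and the laws of the $\Pi_j$ have no atoms. ∎

## 5. Proof of Theorem 3

From now on $\beta\to0$ and $\gamma\to\infty$. We write $o_P(1)$ for a quantity that tends to $0$ in probability.

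Equation (1.2) implies $\kappa\le\log(1/\beta)$ and
$$\gamma\kappa^3\to\infty.\tag{5.1}$$
Indeed, if $\gamma\kappa^3$ were bounded along a subsequence, the left side of (1.2) would be bounded too. Set
$$\hat\kappa=\min(\kappa,1),\qquad x_*=2\sqrt\gamma\cosh\kappa,\qquad\alpha=2\sqrt\gamma\sinh\kappa,\qquad n(\tau)=\Big\lfloor\frac\tau{\beta\kappa}\Big\rfloor .$$
Since $2\theta/\beta\to1$, we may redefine $\xi_j=\alpha(\lambda_j-x_*)$.

Let $J^{(n)}$ be the restriction of $J$ to the sites $n+1,\dots,N$. It is a matrix of the same type, with size $N-n$ and parameter $\gamma_n=\gamma-\theta n$.

### 5.1 Eigenvalues of $J$ and of its minors

**Lemma 5.1.** *Fix $\tau\ge0$. Under the map $x\mapsto\alpha(x-x_*)$, the largest eigenvalues of $J^{(n(\tau))}$ converge in finite-dimensional distributions to the points of a Poisson process with intensity $e^{-s-\tau}ds$.*

*Proof.* First let $\kappa$ be any sequence satisfying (5.1), and let $x=2\sqrt\gamma\cosh\kappa$. The concave function $\varphi_x$ is maximal at $t=2\kappa$, where
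$$\varphi_x(2\kappa)=A(\gamma,x):=\gamma(\sinh2\kappa-2\kappa),\qquad\varphi_x''(2\kappa)=-\gamma\tanh\kappa=:-d^{-2}.$$
By (5.1), $d=o(\hat\kappa)$. So in the window $|t-2\kappa|=O(d)$, both $\varphi_x''$ and the prefactor in (2.3) are constant up to a factor $1+o(1)$.

Outside this window, concavity gives $\varphi_x(t)\le A-c|t-2\kappa|/d$ for $|t-2\kappa|\ge d$. The prefactor is at most $C(1+\sqrt{\hat\kappa/t})$ times its value at $2\kappa$. Laplace's method therefore applies, and gives
$$\rho(x)\sim\frac{\sqrt\gamma}{2\pi}(1-e^{-2\kappa})e^{-A}.$$
This holds for every sequence satisfying (5.1), so it holds uniformly over larger values of $\kappa$. Now $dx=2\sqrt\gamma\sinh\kappa\,d\kappa$, and the $\kappa$-derivative of $\kappa+A$ is $1+4\gamma\sinh^2\kappa\sim4\gamma\sinh^2\kappa$. Integrating,
$$\nu_\gamma((x,\infty))\sim\frac1{2\pi}e^{-\kappa-A(\gamma,x)}.\tag{5.2}$$

Now return to the $\kappa$ of (1.2). Since $\gamma=(1+\theta)N\beta/2$ and $\theta\log(1/\beta)\to0$, (5.2) gives $\nu_\gamma((x_*,\infty))\sim\theta$.

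Suppose that $s=O(1)$ and $0\le\gamma-\gamma'=O(1/\hat\kappa)$. Write $x_*+s/\alpha=2\sqrt{\gamma'}\cosh\kappa'$. Then $\cosh\kappa'/\cosh\kappa=1+O(1/(\gamma\hat\kappa))$, so
$$\gamma'\sim\gamma,\qquad\kappa'-\kappa=O\big(1/(\gamma\hat\kappa^2)\big)=o(\hat\kappa).\tag{5.3}$$
We have $\partial_xA=2\sqrt\gamma\sinh\kappa$ and $\partial_\gamma A=-2\kappa$. Also $2\kappa\theta n(\tau)\to\tau$. By (5.2) and (5.3),
$$\theta^{-1}\nu_{\gamma_{n(\tau)}}\big((x_*+s/\alpha,\infty)\big)\to e^{-s-\tau}.$$
The left side is the expected number of points above $x_*+s/\alpha$ in the independent sample associated with $J^{(n(\tau))}$. That sample therefore has the stated Poisson limit. Theorem 1 transfers the limit to the eigenvalues. ∎

The case $\tau=0$ proves the convergence of $(\xi_j)$. The law of the spectrum is symmetric, so it also shows that $\mathbb P(\|J\|\le2x_*)\to1$.

### 5.2 An upper bound on the rate of decay

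Fix $j$, and write $\lambda=\lambda_j$ and $\psi=\psi_j$. For $1\le n\le N-1$, put
$$F_n=\sum_{m\le n}\psi(m)^2,\qquad T_n=1-F_n,\qquad X_n=\log(T_{n-1}/T_n),$$
with $T_0=1$. Both $F_n$ and $T_n$ are positive, since $\psi(1)\psi(N)\ne0$.

**Lemma 5.2.** *For each $\tau>0$, we have $\ \beta\sum_{n\le n(\tau)}(X_n-2\kappa)_+=o_P(1)$.*

*Proof.* Let $(\lambda_l',u_l)$ be the eigenvalues and unit eigenvectors of $J^{(n)}$. Define
$$\omega_l=b_n^2\,u_l(n+1)^2,\qquad Y_n(z)=\sum_l\frac{\omega_l}{|z-\lambda_l'|^2}.$$
By [DE], the $\omega_l$ are independent $(1+\theta)\mathrm{Gamma}(\beta/2)$ variables, independent of the $\lambda'_l$. They have mean $\theta$ and variance $\theta(1+\theta)$.

The eigenvalue equation gives $(\lambda-J^{(n)})\,\psi|_{>n}=b_n\psi(n)e_{n+1}$. So either $\psi(n)=0$ or $T_n=\psi(n)^2Y_n(\lambda)$. In both cases,
$$X_n\le\log\big(1+1/Y_n(\lambda)\big).\tag{5.4}$$

The event $\Omega=\{\|J\|\le2x_*,\ |\lambda-x_*|\le\sqrt\kappa\}$ has probability tending to $1$, because $\alpha\sqrt\kappa\to\infty$. It therefore suffices to prove
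$$\mathbb E[(X_n-2\kappa)_+;\Omega]=o(\kappa)\qquad\text{uniformly in }n\le n(\tau).\tag{5.5}$$
On $\Omega$ we have $Y_n(\lambda)\ge b_n^2/(4x_*)^2$, and $x_*^2\le4\gamma e^{2\kappa}$. Hence
$$X_n\le2\kappa+64\gamma/b_n^2.\tag{5.6}$$
Since $\gamma_n\sim\gamma\to\infty$, the variable $\gamma/b_n^2$ is bounded in $L^2$. This proves (5.5) if $\kappa\to\infty$. By passing to subsequences, we may now assume that $\kappa$ is bounded.

Fix a small $\delta>0$. For $\delta\kappa\le r\le1$, set
$$\eta=\sqrt\gamma\,r^2,\qquad z=x_*+i\eta,\qquad \bar Y=\int\frac{\nu_{\gamma_n}(dx)}{|z-x|^2}.$$
By (5.1), $\sqrt\kappa=o(\eta)$. So $Y_n(\lambda)\ge(1-o(1))Y_n(z)$ on $\Omega$.

Differentiating the Stieltjes transform of the semicircle law gives, for $a,v>0$,
$$\int\frac{\pi^{-1}(a-x^2/4)_+^{1/2}}{(2\sqrt a\cosh v-x)^2}\,dx=\frac1{e^{2v}-1}.$$
Take $a=\gamma_n-\frac12$, and define $v$ by $2\sqrt a\cosh v=x_*+\eta$. By (5.3) and the inequality $\cosh(\kappa+r)\ge\cosh\kappa+r^2/2$, we have $v\le(1+o(1))(\kappa+r)$. The lower bound in (2.4), with $|z-x|\le x_*+\eta-x$, gives
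$$\bar Y\ge\frac1{e^{2v}-1},\qquad\text{and hence}\qquad\eta^2\bar Y\ge c_\delta\,\gamma r^3\to\infty.$$

Condition on the $\lambda_l'$ and apply (3.2) to $J^{(n)}$. With $I$ referring to $J^{(n)}$, this gives
$$\mathbb E\big(Y_n(z)-\bar Y\big)^2\le\frac{2\,\mathbb EI(z)}{\eta^3}+\frac{3\theta}{\eta^4}\le\frac{2\bar Y}{\eta^2}+\frac7{\eta^4}.$$
By Chebyshev's inequality, $Y_n(z)\ge\bar Y/(1+\delta/2)$ outside an event of probability at most $C_\delta/(\gamma r^3)$. Insert this in (5.4), and use $\log(1+px)\le p\log(1+x)$ for $p\ge1$ and $x\ge0$. For large $N$,
$$\mathbb P\big(\Omega,\ X_n>2(1+\delta)(\kappa+r)\big)\le\frac{C_\delta}{\gamma r^3}\qquad(\delta\kappa\le r\le1).$$
Integrate this bound in $r$. For values of $X_n$ beyond the threshold $r=1$, use (5.6) and Cauchy–Schwarz. We obtain
$$\mathbb E[(X_n-2\kappa)_+;\Omega]\le6\delta\kappa+\frac{C_\delta}{\gamma\kappa^2}+\frac{C_\delta}{\sqrt\gamma}=\kappa\,(6\delta+o(1)).$$
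Since $\delta$ is arbitrary, (5.5) follows. ∎

### 5.3 The centres: proof of (a)

Enlarging the probability space, write $\psi_l(1)^2=w_l/\sum_mw_m$. Here the $w_l$ are independent $\mathrm{Gamma}(\beta/2)$ variables, independent of the eigenvalues. The variables
$$E_l=-\tfrac\beta2\log w_l$$
converge in law to independent standard exponentials.

The span of $e_1,\dots,e_n$ is $\{p(J)e_1:\deg p<n\}$. The number $F_n$ is the maximum of $\langle v,\psi\rangle^2/\|v\|^2$ over this span. Therefore, for $1\le n\le N-1$,
$$S_n:=\log\frac{F_n}{T_n}=\log w_j+\log K_n,\qquad K_n=\max_{p\neq0,\ \deg p<n}\frac{p(\lambda_j)^2}{\sum_{l\ne j}w_l\,p(\lambda_l)^2}.\tag{5.7}$$
The key point is that $w_j$ is independent of the eigenvalues and the sequence $(K_n)$, taken together. In particular:

**(∗)** If events $\mathcal B_N$ are determined by $(K_n)$, and $\mathbb P(\mathcal B_N\cap\{E_j<\delta\})\to0$ for some $\delta>0$, then $\mathbb P(\mathcal B_N)\to0$.

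Let $Z_j(\tau)=\frac\beta2\log K_{n(\tau)}$, so that $\frac\beta2S_{n(\tau)}=Z_j(\tau)-E_j$.

**Lemma 5.3.** *For each $j$ and each $\tau>0$, $Z_j(\tau)\to\tau$ in probability.*

*Proof. Upper bound.* We have $S_n\le-\log T_n=\sum_{m\le n}X_m$. Lemma 5.2 gives $Z_j(\tau)\le E_j+\tau+o_P(1)$. Apply (∗) to the event $\{Z_j(\tau)>\tau+2\delta\}$ for each $\delta>0$. This gives $Z_j(\tau)\le\tau+o_P(1)$.

*Lower bound.* Fix $k\ge1$, $s\in\mathbb R$ and $0<\delta<\tau$. Put $x=x_*+s/\alpha$ and
$$\mathcal I=\{j\le k:\ \xi_j>s+\delta,\ E_j>Z_j(\tau)+\delta\}.$$
Let $v$ be a unit vector in the span of $\{\psi_j:j\in\mathcal I\}$. By (5.7), $\sum_{m\le n(\tau)}v(m)^2\le ke^{-2\delta/\beta}$.

Let $\chi$ be $0$ up to $n(\tau-\delta)$, $1$ from $n(\tau)$ on, and linear in between. The IMS localization identity reads
$$\langle\chi v,(J-x)\chi v\rangle=\langle\chi^2v,(J-x)v\rangle-\sum_mb_m(\chi_{m+1}-\chi_m)^2\,v(m)v(m+1).$$
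On the event $\{\|J\|\le2x_*\}$, it gives
$$\alpha\langle\chi v,(J-x)\chi v\rangle\ge\delta-\sqrt k\,e^{-\delta/\beta}|\xi_1-s|-C_\delta\,k\,\alpha x_*(\beta\kappa)^2e^{-2\delta/\beta}.$$
By (1.2), $\alpha x_*\kappa^2=2\gamma\kappa^2\sinh2\kappa=O(\log^3(1/\beta))$. So the right side is positive with probability tending to $1$.

The vectors $\chi v$ are supported on sites beyond $n(\tau-\delta)$. By the min–max principle, $J^{(n(\tau-\delta))}$ then has at least $|\mathcal I|$ eigenvalues above $x$. Since $|\mathcal I|\le k$, Lemma 5.1 gives
$$\limsup\mathbb E|\mathcal I|\le e^{-s-\tau+\delta}.$$

Take a subsequential limit in law $(\xi_j^\infty,E_j^\infty,Z_j^\infty)_{j\ge1}$ of $(\xi_j,E_j,Z_j(\tau))_{j\ge1}$. By the upper bound, $Z_j^\infty\in[-\infty,\tau]$. For each $j$, $E_j^\infty$ is a standard exponential independent of $(\xi_j^\infty,Z_j^\infty)$. Apply the portmanteau theorem, then let $\delta\to0$ and $k\to\infty$:
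$$\sum_j\mathbb E\big[1_{\{\xi_j^\infty>s\}}\min(1,e^{-Z_j^\infty})\big]\le e^{-s-\tau}=\sum_j\mathbb E\big[1_{\{\xi_j^\infty>s\}}\,e^{-\tau}\big].$$
Since $Z_j^\infty\le\tau$, this forces $Z_j^\infty=\tau$ almost surely on $\{\xi_j^\infty>s\}$. As $s$ is arbitrary, the lemma follows. ∎

Interpolate $S_n$ linearly to a nondecreasing function $S(u)$ on $[1,N-1]$. Let $c_j$ be its smallest zero, and set $c_j=0$ if there is none. By Lemma 5.3,
$$\tfrac\beta2S(n(\tau))=\tau-E_j+o_P(1)\qquad\text{for every }\tau>0.\tag{5.8}$$
By monotonicity, $\beta\kappa c_j=E_j+o_P(1)$. The $E_j$ are independent of each other and of $(\xi_j)$. Together with Lemma 5.1, this proves (a).

### 5.4 The shape: proof of (b) and (c)

Fix $0<\delta<\tau$, and let $\mathcal U=[n(\delta),n(\tau)]$. On $(n-1,n)$,
$$S'=\log(K_n/K_{n-1})=X_n+\log(F_n/F_{n-1}).$$
Consequently
$$\beta\int_{\mathcal U}(S'-2\kappa)_+\,du\le\beta\sum_{n\le n(\tau)}(X_n-2\kappa)_+-\beta\log F_{n(\delta)}.$$
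On $\{E_j<\delta/2\}$, the right side is $o_P(1)$ by Lemma 5.2 and (5.8). The left side depends only on $(K_n)$, so it is $o_P(1)$ by (∗). Equation (5.8) also gives $\beta\int_{\mathcal U}(S'-2\kappa)\,du=o_P(1)$. Hence
$$\beta\int_{\mathcal U}|S'-2\kappa|\,du=o_P(1).\tag{5.9}$$

We now average over $w_j$ to turn this into an estimate near $c_j$. The density of $\log w_j$ is $e^{\beta x/2-e^x}/\Gamma(\beta/2)$, which is at most $\beta$. By (5.7), for every $u$ and $R>0$,
$$\mathbb P\big(|S(u)|\le R\ \big|\ (K_n)\big)\le2R\beta.\tag{5.10}$$
Let $\mathcal V$ be the interval $\{u:|S(u)|\le R\}$, and let $\epsilon_R=\int_{\mathcal U\cap\mathcal V}|S'-2\kappa|\,du$. By (5.9) and (5.10), the conditional expectation of $\epsilon_R$ given $(K_n)$ is $o_P(1)$. So $\epsilon_R=o_P(1)$.

Let $\mathcal G=\{S(n(\delta))<-R,\ S(n(\tau))>R\}$. By (5.8), $\mathbb P(\mathcal G)\to e^{-\delta}-e^{-\tau}$. On $\mathcal G$ we have $c_j\in\mathcal V\subset\mathcal U$, and so $|S(u)-2\kappa(u-c_j)|\le\epsilon_R$ for $u\in\mathcal V$.

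Put $f(x)=1/(1+e^{-x})$, and define two probability measures on $\mathbb R$:

- $m_1$ has distribution function $f(S(u))$ on $[1,N-1]$, with an atom of mass $F_1$ at $1$ and an atom of mass $T_{N-1}$ at $N$. Thus $m_1((n-1,n])=\psi(n)^2$ for all $n$.
- $m_2$ has distribution function $f(2\kappa(u-c_j))=\frac12+\frac12\tanh(\kappa(u-c_j))$.

Since $|f'|\le1$ and $|f''|\le1$, on $\mathcal G$ we have
$$|m_1-m_2|(\mathcal V)\le\epsilon_R\int_{\mathcal V}S'\,du+\epsilon_R=(2R+1)\epsilon_R,\qquad m_1(\mathcal V^c)=2f(-R).$$
Both measures have mass $1$. So on $\mathcal G$, the sum in (b) is at most
$$|m_1-m_2|(\mathbb R)\le2(2R+1)\epsilon_R+4f(-R).$$
Let $N\to\infty$, and then let $R\to\infty$, $\delta\to0$ and $\tau\to\infty$. This proves (b).

Finally, suppose that $\kappa\to\infty$. By (5.10), the probability that $|S_n|\le R$ for some integer $n\le n(\tau)$ is at most $2R\tau/\kappa$, which tends to $0$. On $\mathcal G$ and outside this event, there is an $n$ with $S_{n-1}<-R$ and $S_n>R$. For this $n$, $\psi(n)^2\ge1-2f(-R)$. Taking the same limits proves (c). ∎

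## References

[A] A. Aggarwal, *Asymptotic scattering relation for the Toda lattice*, preprint (2025).

[AD] R. Allez, L. Dumaz, *Tracy–Widom at high temperature*, J. Stat. Phys. 156 (2014), 1146–1183.

[AW] R. Askey, J. Wimp, *Associated Laguerre and Hermite polynomials*, Proc. Roy. Soc. Edinburgh Sect. A 96 (1984), 15–37.

[BBLS] S. Belinschi, M. Bożejko, F. Lehner, R. Speicher, *The normal distribution is ⊞-infinitely divisible*, Adv. Math. 226 (2011), 3677–3698.

[BEY] P. Bourgade, L. Erdős, H.-T. Yau, *Edge universality of beta ensembles*, Comm. Math. Phys. 332 (2014), 261–353.

[BMP] P. Bourgade, K. Mody, M. Pain, *Optimal local law and central limit theorem for β-ensembles*, Comm. Math. Phys. 390 (2022), 1017–1079.

[DE] I. Dumitriu, A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002), 5830–5847.

[DL] L. Dumaz, C. Labbé, *The stochastic Airy operator at large temperature*, Ann. Appl. Probab. 32 (2022), 4481–4534.

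[DLP] C. Dworaczek Guera, G. Lambert, L. Peilen, *Mesoscopic transition for β-ensembles at intermediary temperature*, arXiv:2609.25301.

[GT] F. Gesztesy, G. Teschl, *Commutation methods for Jacobi operators*, J. Differential Equations 128 (1996), 252–299.

[L] G. Lambert, *Poisson statistics for Gibbs measures at high temperature*, Ann. Inst. Henri Poincaré Probab. Stat. 57 (2021), 326–350.

[P1] C. Pakzad, *Poisson statistics at the edge of Gaussian β-ensemble at high temperature*, ALEA 16 (2019), 871–897.

[P2] C. Pakzad, *Large deviations principle for the largest eigenvalue of the Gaussian β-ensemble at high temperature*, J. Theoret. Probab. 33 (2020).

[RRV] J. Ramírez, B. Rider, B. Virág, *Beta ensembles, stochastic Airy spectrum, and a diffusion*, J. Amer. Math. Soc. 24 (2011), 919–944.
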